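\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{assum}{Assumption}
\newtheorem{thm}{Theorem}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Minimax Conditional Quantile Estimation for Large and Hedged
Portfolios of GARCH Assets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Financial risk is reported for portfolios, which may hold more assets than
there are observations and may be hedged to a small fraction of their gross
exposure. This paper determines how accurately the conditional quantiles of
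such a portfolio can be estimated. Each asset follows a GARCH$(p,q)$ model, the
joint law of the innovations is unspecified, and the number of assets is
unrestricted. Let $n$ be the sample size and $L$ the ratio of gross exposure to
portfolio standard deviation. We show that the minimax relative error is of
order $\sqrt{L/n}$ for $L$ up to $n/\log n$, and that no estimator is uniformly
consistent once $L$ is of order $n$. The rate is attained by a hybrid
procedure, in which univariate fits are followed by a closed-form correction at
the portfolio level. Filtered historical simulation, the standard method in
practice, has worst-case relative error of order $L/\sqrt n$, so it can need
$L^2$ observations where $L$ suffice. For $d$ assets with a well-conditioned
correlation matrix, the minimax relative error is of order $d^{1/4}/\sqrt n$,
and consistency is possible with nearly $n^2$ assets.
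\end{abstract}

\section{Introduction}

The Value-at-Risk (VaR) and the Expected Shortfall (ES) are functionals of the
conditional quantiles of a return, and the GARCH model of Bollerslev (1986) is
the usual description of how these quantiles move. For a single series their
estimation is well understood; see Engle and Manganelli (2004), Xiao and
Koenker (2009) and Zheng, Zhu, Li and Xiao (2018). Capital and margin
requirements, however, are set for portfolios. Zheng et al.\ (2018) conclude by
naming the conditional quantiles of portfolio returns under a multivariate
GARCH model as an open problem. Two features make it hard. The number of assets
can exceed the sample size. Moreover, long and short positions can nearly
cancel, so that an error which is small for each asset is large for the
portfolio.

We consider $d$ returns that follow
\begin{equation}\label{garch}
x_{it}=\sqrt{h_{it}}\,\eta_{it},\qquad
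h_{it}=\alpha_{i0}+\sum_{j=1}^q\alpha_{ij}x_{i,t-j}^2+\sum_{j=1}^p\beta_{ij}h_{i,t-j},
\qquad 1\le i\le d,
\end{equation}
where the vectors $\eta_t=(\eta_{1t},\dots,\eta_{dt})'$ are independent and
identically distributed ($i.i.d.$) with an unknown joint law. This is the
constant conditional correlation model of Bollerslev (1990) with a
nonparametric innovation distribution. The series may also be observed risk
factors in which the asset returns are linear, and then the correlations of the
assets vary over time. The portfolio return is
\begin{equation}\label{portfolio}
y_t=\sum_{i=1}^d\omega_iu_{it}x_{it},\qquad \omega_i>0,\qquad\sum_{i=1}^d\omega_i=1 .
\end{equation}
Here $\omega_i$ is the known share of asset $i$ in the gross exposure, which is
normalized to one, and $u_{it}$ is a signed multiplier chosen at time $t-1$.
For constant weights $u_{it}=\pm1$. For a volatility-scaled hedge, $|u_{it}|$
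is the inverse of a volatility forecast. Let
\[
S=(Ey_t^2)^{1/2},\qquad L=1/S .
\]
We call $L$ the \emph{leverage}. When the $u_{it}x_{it}$ have unit variance, it
is the long-short version of the diversification ratio of Choueifaty and
Coignard (2008). The target is $Q(\tau)=Q_\tau(y_{n+1}|\F_n)$, the $\tau$th
quantile of the next return given the past $\F_n$ of \emph{all} assets.

The standard estimator under \eqref{garch} is filtered historical simulation
(FHS), due to Hull and White (1998) and Barone-Adesi, Giannopoulos and Vosper
(1999); see Gurrola-Perez and Murphy (2015) for its use in practice. One fits
the model asset by asset, as in Francq and Zako\"{\i}an (2016), rescales past
returns to today's volatilities, and takes an empirical quantile of the
resulting portfolio scenarios. The closest work to ours is Francq and
Zako\"{\i}an (2018). They derived the asymptotic distribution of FHS for a
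general multivariate model, with the number of assets and the model held fixed.
For large portfolios, Francq and Zako\"{\i}an (2020) fit a univariate model to
a reconstructed portfolio return, whose target uses less information than
$\F_n$. Jung, Kim and Yu (2022) bounded the absolute VaR error for growing $d$,
assuming finitely many GARCH factors and a sparse, constant idiosyncratic
covariance matrix. For the unconditional variance, Fan, Zhang and Yu (2012) and
Fan, Liao and Shi (2015) studied how the estimation error depends on the gross
exposure. Caporin, Girolimetto and Lopetuso (2026) combined asset-level and
portfolio-level variance forecasts by forecast reconciliation. To our
knowledge, the best attainable accuracy for $Q(\tau)$ has not been determined,
nor has it been known whether FHS attains it.

This paper answers both questions. Measure the error relative to $S$.
\begin{itemize}
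\item[(a)] A hybrid estimator has error $O_p(\sqrt{L/n}+L\sqrt{\log n}/n)$,
uniformly in $d$. No factor structure or sparsity is assumed, and not even
$\log d$ enters the bound.
\item[(b)] No estimator has a smaller worst-case order than $\sqrt{L/n}$, even
if the innovations are Gaussian with a known correlation matrix.
\item[(c)] The worst-case error of FHS is of order $L/\sqrt n$, already with
two assets.
\end{itemize}
The sample size that a portfolio requires is thus governed by its leverage, and
it is the square root of what FHS may require.

As in Zheng et al.\ (2018), we start from the Gaussian quasi-maximum likelihood
estimator (QMLE) and then solve a convex problem aimed at the quantity of
interest. Their second step linearizes the conditional quantile in its
parameters. This is not available here: when $L\gg\sqrt n$, the first-step
error can exceed the whole portfolio return. We instead linearize each
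\emph{scenario}, and use a symmetry. If the positions held at date $s$ are
exposed to the innovation of a distant date $t$, the outcome has the same law
as the one realized at date $s$. Hence the simulated and the realized
contribution of each asset to the portfolio variance must agree on average.
This gives as many estimating equations as there are GARCH parameters. Their
noise is proportional to $S$ rather than to the gross exposure, and a ridge
solution turns this into (a). The remaining tools are classical: the basic
inequality for penalized least squares, symmetrization, and the integration by
parts behind the van Trees inequality (Gill and Levit, 1995).

Section 2 presents the estimator and its error bounds. Section 3 gives the
lower bounds, Section 4 treats FHS, and Section 5 concludes. The proofs are in
the appendix. All stochastic orders are uniform: $X_n=O_p(r_n)$ means that
$\limsup_n\sup P(|X_n|>Dr_n)\to0$ as $D\to\infty$, the supremum being over all
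$d$, all models and all portfolios that satisfy the stated assumptions with the
same $\Theta$, $\mathcal M$ and $K$.

\section{The Proposed Hybrid Estimation Procedure for Portfolios}

Fix $p\ge0$ and $q\ge1$, and let $\F_t=\sigma(\eta_t,\eta_{t-1},\dots)$. We
observe $x_{it}$ for $1\le t\le n$ and $u_{it}$ for $1\le t\le n+1$. The
parameter space of each asset is
\[
\Theta=\Big\{\theta=(\alpha_0,\dots,\alpha_q,\beta_1,\dots,\beta_p)'\in[\underline w,\overline w]^{p+q+1}:
\ \textstyle\sum_j\beta_j\le\rho_0\Big\},
\]
where $0<\underline w<\overline w$ and $p\underline w<\rho_0<1$. The true value
for asset $i$ is $\theta_{0i}$. Define
$c_0(\theta)=\alpha_0/(1-\sum_j\beta_j)$ and
$\sum_{j\ge1}c_j(\theta)z^j=\sum_{j=1}^q\alpha_jz^j/(1-\sum_{j=1}^p\beta_jz^j)$,
and let
\begin{equation}\label{archinf}
h_{it}(\theta)=c_0(\theta)+\sum_{j\ge1}c_j(\theta)x_{i,t-j}^2,\qquad
g_{it}(\theta)=\frac12\frac{\partial\log h_{it}(\theta)}{\partial\theta}.
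\end{equation}
Then $h_{it}=h_{it}(\theta_{0i})$. The computable versions
$\wt h_{it}(\theta)$ and $\wt g_{it}(\theta)$ keep only the terms with $j<t$.

For $v=(v_1,\dots,v_d)$ and $z=(z_1,\dots,z_d)$ with blocks in
$\mathbb R^{p+q+1}$, put
\[
\ip zv=\sum_{i=1}^d\omega_iz_i'v_i,\qquad\|v\|^2=\ip vv .
\]
Let $N=\lfloor n/4\rfloor$, $\ell=\lceil\log^2n\rceil$ and $M=n^{2/5}$, and
let $[x]_M$ denote $x$ truncated to $[-M,M]$. We use two lists of pairs of
dates,
\[
I=\{(s,s+N):\ell<s\le N\},\qquad T=\{(n+1,t):2N+\ell<t\le n-\ell\},
\]
and write $\PP_I$ and $\PP_T$ for the averages over them. The procedure has
three steps.

\begin{itemize}
\item \textit{Step E1 (Estimation asset by asset).} Compute the QMLEs
\[
\wt\theta_i=\argmin_{\theta\in\Theta}\sum_{t=\ell+1}^{2N}
\big\{x_{it}^2/\wt h_{it}(\theta)+\log\wt h_{it}(\theta)\big\},
\]
and set $\wt h_{it}=\wt h_{it}(\wt\theta_i)$ and
$\wt g_{it}=\wt g_{it}(\wt\theta_i)$. The scenario that exposes the positions
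of date $s$ to the shock of date $t$ is
\[
\wt Y_{st}=\sum_{i=1}^d\omega_i\wt X_{st,i},\qquad
\wt X_{st,i}=\Big[u_{is}x_{it}\big(\wt h_{is}/\wt h_{it}\big)^{1/2}\Big]_M .
\]

\item \textit{Step E2 (Correction at the portfolio level).} Let $\wt Z_{st}$
and $\wt W_{st}$ have blocks
\[
\wt Z_{st,i}=\wt X_{st,i}(\wt g_{is}-\wt g_{it}),\qquad
\wt W_{st,i}=u_{is}x_{is}(\wt g_{is}-\wt g_{it}).
\]
With $\lambda=(\PP_Iy_s^2)^{1/2}+1/n$, compute
\begin{equation}\label{ridge}
\wh v=\argmin_v\Big\{\PP_I\big(\wt Y_{st}+\ip{\wt Z_{st}}v\big)^2
-2\,\PP_I\,y_s\ip{\wt W_{st}}v+\lambda\|v\|^2\Big\}.
\end{equation}

\item \textit{Step E3 (Conditional quantile estimation).} Let $\wh Q(\tau)$ be
the empirical $\tau$th quantile of the corrected scenarios
$\wh Y_t=\wt Y_{n+1,t}+\ip{\wt Z_{n+1,t}}{\wh v}$, $(n+1,t)\in T$.
\end{itemize}

The quantity $\wt Y_{st}+\ip{\wt Z_{st}}v$ is the linearized scenario at the
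parameters $\wt\theta_i+v_i$. The first-order condition of \eqref{ridge} is
\begin{equation}\label{foc}
\PP_I\big\{(\wt Y_{st}+\ip{\wt Z_{st}}{\wh v})\wt Z_{st}-y_s\wt W_{st}\big\}+\lambda\wh v=0 .
\end{equation}
Its $i$th block compares the simulated and the realized product of the
portfolio return with the return of position $i$, using
$\wt g_{is}-\wt g_{it}$ as an instrument. By the Woodbury identity, \eqref{foc}
is solved in $O(n^2d+n^3)$ operations. The penalty $\lambda$ is determined by
the data, and $L$ need not be known. One vector $\wh v$ serves all levels
$\tau$, so the fitted quantiles do not cross. The truncation at $M$ guards
against the few very poor univariate fits that must occur when $d$ is huge.

\begin{assum}\label{A1}
For every $i$, the pair formed by $\theta_{0i}$ and the law of $\eta_{it}$
belongs to a fixed set $\mathcal M$, which is compact for Euclidean and weak
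convergence. For each member of $\mathcal M$: (i) $\theta$ is interior to
$\Theta$ and the GARCH model has a strictly stationary solution, which is the
one observed; (ii) $E\eta=0$, $E\eta^2=1$, $E\eta^8\le K$ and $\eta^2$ is not
constant; (iii) $\sum_{j=1}^q\alpha_jz^j$ and $1-\sum_{j=1}^p\beta_jz^j$ are
coprime.
\end{assum}

Apart from the eighth moment, this is a uniform version of the conditions of
Francq and Zako\"{\i}an (2004). It concerns the margins only. The joint law of
$\eta_t$ may be singular or discrete, and the returns may have infinite
variance.

Let $a_{it}=u_{it}\sqrt{h_{it}}$, so that $y_t=\sum_i\omega_ia_{it}\eta_{it}$.
For a function of the innovations up to date $t$, the superscript $(j)$ means
that $\eta_{t-j-1},\eta_{t-j-2},\dots$ are replaced by an independent copy.

\begin{assum}\label{A2}
Each $a_{it}$ is a time-invariant function of $\eta_{t-1},\eta_{t-2},\dots$,
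and (i) $\sum_i\omega_iEa_{it}^8\le K$; (ii)
$\sum_i\omega_iE\min(|a_{it}-a_{it}^{(j)}|,1)\le Ke^{-j/K}$ for all $j\ge1$;
(iii) $S>0$ and $Ey_t^4\le KS^4$.
\end{assum}

Thus the trading rule is stationary and forgets the remote past. It may depend
on all assets, and its form need not be known. Part (i) restricts the
positions rather than the returns: with $u_{it}=\pm h_{it}^{-1/2}$, parts (i)
and (ii) hold trivially, including for integrated GARCH assets. For constant
weights, part (ii) follows from Lemma \ref{lem1}, and part (i) is an eighth
moment condition on the returns. Part (iii) bounds the kurtosis of the
portfolio.

\begin{thm}\label{thm1}
Under Assumptions \ref{A1} and \ref{A2},
\[
\frac1S\int_0^1|\wh Q(\tau)-Q(\tau)|\,d\tau
=O_p\bigg(\sqrt{\frac Ln}+\frac{L\sqrt{\log n}}n\bigg).
\]
\end{thm}

The first term dominates when $L\le n/\log n$, and the bound tends to zero
when $L=o(n/\sqrt{\log n})$. For bounded leverage the rate is $n^{-1/2}$,
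whatever the number of assets. Since
$\mathrm{ES}(\tau)=-\tau^{-1}\int_0^\tau Q(u)du$, the same rate holds for the
plug-in ES at every fixed level.

For a single quantile, some regularity of the innovation law is needed. For
$a\in\mathbb R^d$, let $F_a$ be the distribution function of $a'\eta_t$, and
let $|a|_\eta=E|a'\eta_t|$.

\begin{assum}\label{A3}
For the given $\tau\in(0,1)$ and all $a,b\in\mathbb R^d$ with $|a|_\eta>0$:
(i) $\sup_y|F_{a+b}(y)-F_a(y)|\le K|b|_\eta/|a|_\eta$; (ii)
$a'\eta_t/|a|_\eta$ has a density that is at least $1/K$ within distance $1/K$
of its $\tau$th quantile.
\end{assum}

Under a Gaussian or multivariate Student law, every $a'\eta_t$ is distributed
as $|a|_\eta$ times one fixed variable, whose density $f$ is positive and
continuous with $\sup_y|yf(y)|<\infty$. So Assumption \ref{A3} holds with a
constant free of $d$ and of the correlation matrix, singular or not.
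Ellipticity itself is not required.

\begin{thm}\label{thm2}
Under Assumptions \ref{A1}--\ref{A3},
\[
\frac{|\wh Q(\tau)-Q(\tau)|}S=O_p\bigg(\sqrt{\frac Ln}+\frac{L\sqrt{\log n}}n\bigg).
\]
\end{thm}

If no asset is nearly redundant, the dimension limits the leverage.

\begin{cor}\label{cor1}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, that the eigenvalues of
$E\eta_t\eta_t'$ are at least $1/2$, and that $Ea_{it}^2\ge1/2$ for all $i$.
Then $L\le2\sqrt d$, and the error in Theorem \ref{thm1} is
\[
O_p\big(d^{1/4}n^{-1/2}+n^{-1}\sqrt{d\log n}\big).
\]
In particular, it tends to zero if $d=o(n^2/\log n)$.
\end{cor}

\section{Minimax Lower Bounds}

We now show that these rates cannot be improved. For this, the class of models
must contain an open set of parameters.

\begin{assum}\label{A4}
There is a $\theta^*$ whose GARCH process with $N(0,1)$ innovations has a
finite eighth moment, and $\mathcal M$ contains $(\theta,N(0,1))$ for all
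$\theta$ near $\theta^*$. The constant $K$ is sufficiently large, depending on
$\theta^*$.
\end{assum}

\begin{thm}\label{thm3}
Under Assumption \ref{A4}, there are $c,C_0>0$ such that the following hold for
every $n$ and every estimator $\check Q$.
\begin{itemize}
\item[(i)] If $C_0\le L_1\le n$, there are a model with Gaussian innovations
and a portfolio with $cL_1\le L\le L_1$, satisfying Assumptions \ref{A1} and
\ref{A2}, for which
\begin{equation}\label{lower}
P\bigg\{\frac1S\int_0^1|\check Q(\tau)-Q(\tau)|\,d\tau\ge c\sqrt{\frac{L_1}n}\bigg\}\ge c .
\end{equation}
For each $\tau\ne1/2$, the integral can be replaced by
$|\check Q(\tau)-Q(\tau)|$, with $c$ depending on $\tau$. The estimator may use
the true law of $\eta_t$.
\item[(ii)] If $C_0\le d_1\le n^2$, there are a model and a portfolio with at
most $d_1$ assets, satisfying the conditions of Corollary \ref{cor1}, for which
\eqref{lower} holds with $L_1$ replaced by $\sqrt{d_1}$.
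\end{itemize}
\end{thm}

By Theorems \ref{thm1}--\ref{thm3}, the minimax relative error over portfolios
of leverage at most $L$ is of exact order $\sqrt{L/n}$ for
$C_0\le L\le n/\log n$, both for the quantile curve and at a fixed level
$\tau\ne1/2$. Not knowing the $d$-dimensional innovation law costs nothing in
the rate. In the setting of Corollary \ref{cor1}, the exact order for the
quantile curve is $d^{1/4}/\sqrt n$ for $C_0\le d\le n^2/\log^2n$. Uniform
consistency is impossible when $L$ is of order $n$, or $d$ of order $n^2$.

The hard case has about $L$ assets. Each carries as much risk as the whole
portfolio and is substantially correlated with it. Each volatility is uncertain
by $n^{-1/2}$, and the $L$ uncertainties add up like independent errors.

\section{Comparison with Filtered Historical Simulation}

Let $\wt Q$ be the FHS estimator, obtained by omitting Step E2 and setting
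$\wh v=0$, and let $\wt{\mathrm{ES}}$ be the corresponding ES.

\begin{thm}\label{thm4}
(i) Under Assumptions \ref{A1} and \ref{A2},
$S^{-1}\int_0^1|\wt Q(\tau)-Q(\tau)|d\tau=O_p(L/\sqrt n)$.

(ii) Under Assumption \ref{A4}, there is a fixed Gaussian model for two assets
with the following property. For every sequence $L_n\to\infty$ there are
portfolios of leverage $L_n$, satisfying Assumption \ref{A2}, such that for
each $\tau\in(0,1)$ and some $c>0$,
\[
\liminf_{n\to\infty}P\bigg\{\frac{\wt{\mathrm{ES}}(\tau)-\mathrm{ES}(\tau)}S
\ge\frac{cL_n}{\sqrt n}\bigg\}>0 .
\]
\end{thm}

Part (ii) is not caused by splitting the sample. Its proof is unchanged if the
QMLE and the scenarios both use all dates $\ell<t\le n-\ell$. The example is a
volatility-scaled long-short pair. For $L_n=n^{3/4}$, say, FHS overstates its
ES by a factor of order $n^{1/4}$ with probability bounded away from zero,
while the hybrid estimator has relative error $O_p(n^{-1/8})$.

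\section{Conclusion and Discussion}

In the semiparametric multivariate GARCH model \eqref{garch}, the conditional
quantiles of a portfolio can be estimated with relative error $\sqrt{L/n}$,
regardless of the number of assets, and in general no better. Fitting each
asset by its own QMLE can lose a factor $\sqrt L$, because it ignores the
information in the realized portfolio returns. One linear system recovers this
factor.

Some limits of the results should be noted. First, the law of $\eta_t$ is
constant over time, so general BEKK and dynamic correlation models are not
covered. Second, the upper bounds include constant weights, but the examples in
Theorems \ref{thm3} and \ref{thm4} use rebalanced positions, and the
constant-weight subclass may be easier. Third, for $n/\log n<L\le n$ the upper
and lower bounds differ by a factor of at most $\sqrt{\log n}$. Finally, the
results concern rates. We have not optimized the moment conditions or the
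division of the sample, and we report no numerical study. Confidence intervals
of the optimal length are a natural next question.

\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\section*{Appendix: Technical Details}

Lemmas \ref{lem1}--\ref{lem3} give bounds that are uniform over the assets. The
proofs of the theorems follow. The letters $C$ and $c$ denote positive
constants that depend only on $\Theta$, $\mathcal M$, $K$ and, where relevant,
$\tau$ and $\theta^*$. We write $|\cdot|$ for the Euclidean norm and
$\|\cdot\|_r$ for the $L_r$ norm of a random variable. For a scalar or vector
array $V$, let $\|V\|_I^2=\PP_I\|V\|^2$ and $\|V\|_T^2=\PP_T\|V\|^2$. Put
$g_{it}=g_{it}(\theta_{0i})$, $\Delta_i=\wt\theta_i-\theta_{0i}$ and
$\Delta=(\Delta_1,\dots,\Delta_d)$. The index $i$ is dropped in the first two
lemmas. The first is a variant of bounds in Berkes, Horv\'ath and Kokoszka
(2003) and Zheng et al.\ (2018).

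\begin{lemma}\label{lem1}
Under Assumption \ref{A1}, there are $\delta_0\in(0,1)$ and random variables
$J_t\ge1$ with $P(J_t>j)\le Ce^{-cj}$ such that:
\begin{itemize}
\item[(i)] $Eh_t^{\delta_0}\le C$, and
$E\min(\sup_\Theta|f_t-f_t^{(j)}|,1)\le Ce^{-cj}$ when $f_t$ is $g_t(\theta)$,
$h_t(\theta)$, or a partial sum of the series for $h_t(\theta)$;
\item[(ii)] the partial derivatives of order $k\ge1$ of $\log h_t(\theta)$ and
$\log\wt h_t(\theta)$ are bounded on $\Theta$ by $C_kJ_t^k$;
\item[(iii)] if $J_t\le\ell<t$, then $\log\wt h_t(\theta)-\log h_t(\theta)$ and
its gradient are bounded on $\Theta$ by $Ce^{-c\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem1}]
The vector of recent values of $x_t^2$ and $h_t$ equals
$\sum_{j\ge0}\mathsf A_t\cdots\mathsf A_{t-j+1}\mathsf b_{t-j}$, where the
matrix $\mathsf A_t$ and the vector $\mathsf b_t$ are affine in $\eta_t^2$.
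Strict stationarity is equivalent to a negative top Lyapunov exponent (Bougerol
and Picard, 1992). This implies $E|\mathsf A_k\cdots\mathsf A_1|^\delta<1$ for
some $k$ and $\delta\in(0,1)$; see the proof of Lemma 2.3 in Berkes et al.\
(2003). The expectation is continuous on $\mathcal M$, and the inequality
persists for smaller $\delta$ and for multiples of $k$. By compactness, one
pair $(k,\delta_0)$ and one bound below $1$ serve all of $\mathcal M$. Hence
\begin{equation}\label{contract}
E|\mathsf A_j\cdots\mathsf A_1|^{\delta_0}\le Ce^{-cj}.
\end{equation}
It follows that $Eh_t^{\delta_0}+E|x_t|^{2\delta_0}\le C$ and
$E|x_t^2-(x_t^{(j)})^2|^{\delta_0}\le Ce^{-cj}$. Since
$\sup_\Theta c_j(\theta)\le C\rho^j$ for some $\rho\in(0,1)$, (i) holds for
$h_t(\theta)$ and its partial sums.

For $j\ge1$, $c_j(\theta)$ is a polynomial of degree at most $j$ with
nonnegative coefficients, in variables that are at least $\underline w$. Its
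derivatives of order $k$ are therefore at most $C_kj^kc_j(\theta)$. Let $J_t$
be the least positive integer such that $x_{t-j}^2\le\rho^{-j/2}$ for all
$j>J_t$. Markov's inequality gives its tail bound. Split the series
\eqref{archinf} at $j=J_t$ and use $h_t(\theta)\ge\underline w$. This bounds
the derivatives of order $k$ of $h_t(\theta)$ by $C_kJ_t^kh_t(\theta)$, and
likewise for $\wt h_t(\theta)$, which proves (ii). The terms omitted from
$\wt h_t$ have $j\ge t$, which gives (iii). Finally,
$|g_t-g_t^{(j)}|\le C|\nabla h_t-\nabla h_t^{(j)}|+CJ_t|h_t-h_t^{(j)}|$ at each
$\theta$, and $\nabla h_t$ also has geometrically decaying coefficients. This
completes (i).
\end{proof}

\begin{lemma}\label{lem2}
Under Assumption \ref{A1}, $E|\wt\theta-\theta_0|^4\le Cn^{-2}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem2}]
Here $\PP$ averages over $\ell<t\le2N$. By Lemma \ref{lem1}, outside an event
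of probability $O(n^{-2})$ we have $J_t\le\ell$ and $x_t^2\le e^{c\ell/2}$ for
all $t\le n$. Replacing $\wt h_t$ by $h_t$ then changes the averaged criterion
by at most $1/n$, for large $n$. With
$\delta_t(\theta)=\log\{h_t(\theta)/h_t\}$, the definition of $\wt\theta$ gives
\begin{equation}\label{basicq}
\PP\,\eta_t^2\{e^{-\delta_t(\wt\theta)}-1+\delta_t(\wt\theta)\}
\le\PP(\eta_t^2-1)\delta_t(\wt\theta)+2/n\le U_n|\wt\theta-\theta_0|+2/n,
\end{equation}
where $U_n=\sup_\Theta|\PP(\eta_t^2-1)\nabla\delta_t(\theta)|$. Every
derivative of $\PP(\eta_t^2-1)\delta_t(\theta)$ is an average of martingale
differences. Its $L_4$ norm is $O(n^{-1/2})$ by Lemma \ref{lem1}(ii) and
Burkholder's inequality. Sobolev's inequality on the convex body $\Theta$ gives
$\|U_n\|_4\le Cn^{-1/2}$.

Write $\theta=\theta_0+rw\in\Theta$ with $r\ge0$ and $|w|=1$, and put
\[
D_t(r,w)=2w'\int_0^1g_t(\theta_0+zrw)\,dz,\qquad
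\chi_t(r,w)=\min(\eta_t^2,1)\min\{D_t(r,w)^2,1\}.
\]
We have $\delta_t(\theta)=rD_t(r,w)$ and $e^{-x}-1+x\ge c\min(x^2,1)$. So the
left side of \eqref{basicq} is at least
$c|\wt\theta-\theta_0|^2\inf_{r,w}\PP\chi_t$. Francq and Zako\"{\i}an (2004,
proofs of Theorems 2.1 and 2.2) show that $h_t(\theta)=h_t$ almost surely only
if $\theta=\theta_0$, and that $Eg_tg_t'$ is nonsingular. Hence $E\chi_t>0$,
both for $r>0$ and for $r=0$. By \eqref{contract}, the series defining
$g_t(\theta)$ converge in probability uniformly over $\mathcal M$. Thus
$E\chi_t$ is jointly continuous in $(r,w)$ and the member of $\mathcal M$, and
compactness gives $E\chi_t\ge c$.

When $J_t\le\ell$, the function $\chi_t$ is $C\ell^2$-Lipschitz. It is
therefore enough to bound $\PP\chi_t$ on a $1/n$-net, which has polynomially
many points. At each point, $\chi_t$ is within $Ce^{-c\ell}$ in $L_1$ of
$E(\chi_t|\eta_t,\dots,\eta_{t-\ell})$. The latter variables are bounded, and
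independent along each residue class modulo $\ell+1$. The inequalities of
Markov and Hoeffding show that $\inf_{r,w}\PP\chi_t\ge c/2$ outside an event of
probability $O(n^{-2})$. Off the exceptional events, \eqref{basicq} yields
$|\wt\theta-\theta_0|\le C(U_n+n^{-1/2})$. The lemma follows because $\Theta$
is bounded.
\end{proof}

We next introduce versions with finite memory. Let $\bar a_{it}$ and
$\bar g_{it}$ be the conditional expectations of $a_{it}$ and $g_{it}$ given
$\eta_{t-1},\dots,\eta_{t-m}$, where $m=\lceil C_1\log n\rceil$. By Assumption
\ref{A2}, Lemma \ref{lem1} and H\"older's inequality, $C_1$ can be chosen so
that
\begin{equation}\label{mdep}
\Big(\sum_i\omega_iE|a_{it}-\bar a_{it}|^4\Big)^{1/4}\le n^{-2},\qquad
\max_i\|g_{it}-\bar g_{it}\|_8\le n^{-2}.
\end{equation}
We take $n$ so large that $m\le\ell$. Define
\begin{gather*}
\bar X_{st,i}=\bar a_{is}\eta_{it},\qquad
\bar Y_{st}=\sum_i\omega_i\bar X_{st,i},\qquad
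\bar y_s=\sum_i\omega_i\bar a_{is}\eta_{is},\\
\bar Z_{st,i}=\bar a_{is}\eta_{it}(\bar g_{is}-\bar g_{it}),\qquad
\bar W_{st,i}=\bar a_{is}\eta_{is}(\bar g_{is}-\bar g_{it}).
\end{gather*}
For $(s,t)\in I\cup T$, the windows $[s-m,s-1]$ and $[t-m,t]$ are disjoint.
Hence all the $\bar Z_{st}$ have one law, and $\bar Y_{st}$ has the law of
$\bar y_s$. With $\bar S=S+1/n\le C$,
\begin{equation}\label{moments}
\|y_s-\bar y_s\|_4\le Cn^{-2},\qquad\|\bar Y_{st}\|_4\le C\bar S,\qquad
E\|\bar Z_{st}\|^4+E\|\bar W_{st}\|^4\le C .
\end{equation}

\begin{lemma}\label{lem3}
Let $R=\wt Y-\bar Y-\ip{\bar Z}\Delta$. Under Assumptions \ref{A1} and
\ref{A2},
\[
E\|R\|_I+E\|R\|_T\le C/n,\qquad
E\|\wt Z-\bar Z\|_I^2+E\|\wt Z-\bar Z\|_T^2+E\|\wt W-\bar W\|_I^2\le C/n .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem3}]
Draw the index $i$ with probabilities $\omega_i$, independently of the data.
In this proof we drop $i$ and include it in all expectations. By Minkowski's
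inequality, it suffices to prove the bounds for this single asset, with
$R=\wt X-\bar X-\bar Z'\Delta$. This step is why $d$ plays no role.

Fix a pair $(s,t)$ and let $J=J_s+J_t$. Choose $\epsilon_0>0$ so small that
$H=J^3e^{C\epsilon_0J}$ has a bounded $L_{56}$ norm. Since
$\|\bar X\|_8\le C$, the variable $V=(1+|\bar X|)H$ has $\|V\|_7\le C$. We have
$\wt X=[a_s\eta_te^\Gamma]_M$, where
$2\Gamma=\log(\wt h_s/h_s)-\log(\wt h_t/h_t)$.

On the event $\mathcal G=\{|\Delta|\le\epsilon_0,\ J\le\ell\}$, Lemma
\ref{lem1} and Taylor's formula give
\begin{gather*}
e^\Gamma\le CH/J^3,\qquad
|e^\Gamma-1-(g_s-g_t)'\Delta|\le C(|\Delta|^2+n^{-2})H/J,\\
|\wt g_s-g_s|+|\wt g_t-g_t|\le CJ^2|\Delta|+Cn^{-2}.
\end{gather*}
Truncation is $1$-Lipschitz and satisfies
$|[x]_M-x|\le|x|^{7/2}M^{-5/2}=|x|^{7/2}/n$. First replace $a_s$ by $\bar a_s$,
then remove the truncation, then expand $e^\Gamma$, and finally replace $g$ by
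$\bar g$. By \eqref{mdep},
\[
J|R|\le CV|\Delta|^2+V'/n\quad\text{on }\mathcal G,\qquad\text{where }\|V'\|_2\le C .
\]
The main term of $V'$ is $CV^{7/2}$. By the Cauchy--Schwarz inequality and
Lemma \ref{lem2}, $\mathcal G$ contributes at most
$C\|V\|_2\|\Delta\|_4^2+C/n\le C/n$ to $E\|R\|_I$ and to $E\|R\|_T$.

Always $|\wt g_s-\wt g_t|\le CJ$. So on $\mathcal G$,
\[
|\wt Z-\bar Z|\le CJ(|R|+|\bar Z||\Delta|)
+|\bar X|\,(|\wt g_s-\bar g_s|+|\wt g_t-\bar g_t|).
\]
The right side is at most $|\Delta|$ times a variable bounded in $L_4$, plus a
term of $L_2$ norm $C/n$. Its second moment is thus at most $C/n$. The same
holds for
\[
|\wt W-\bar W|\le CJ|(a_s-\bar a_s)\eta_s|
+|\bar a_s\eta_s|\,(|\wt g_s-\bar g_s|+|\wt g_t-\bar g_t|).
\]

Off $\mathcal G$, use $|R|\le M+|\bar X|+C|\bar Z|$. The event $\{J>\ell\}$ has
probability at most $Ce^{-c\ell}$ and is negligible. The event
$\{|\Delta|>\epsilon_0\}$ is the same for all pairs and has probability at most
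$Cn^{-2}$. It contributes at most $CMn^{-2}+Cn^{-1}$ to $E\|R\|_I$ and to
$E\|R\|_T$. Next, $|\wt Z|\le CMJ$ and
\[
E(M^2J^21_{\mathcal G^c})\le n^{4/5}\|J^2\|_{10}P(\mathcal G^c)^{9/10}\le C/n .
\]
Finally, $\bar Z$, $\bar W$ and $\wt W$ are bounded in $L_4$, so their second
moments on $\mathcal G^c$ are at most $C/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $e=\wh v+\Delta$ and $r_n=\sqrt{S/n}+\sqrt{\log n}/n$. Note that
$1/n\le\sqrt{\bar S/n}\le r_n$, and that $\|\Delta\|=O_p(n^{-1/2})$ by Lemma
\ref{lem2}. We must show that $\int_0^1|\wh Q-Q|=O_p(r_n)$.

\emph{Step 1: the penalty.} We claim that
\begin{equation}\label{lambda}
\lambda/\bar S=O_p(1),\qquad\bar S/\lambda=O_p(1).
\end{equation}
The first holds since $E\lambda\le\bar S$. The second is trivial if $S\le1/n$.
Otherwise, by \eqref{moments}, the $m$-dependent variables $\bar y_s^2/S^2$
have mean $1+O(1/n)$ and bounded variance. Chebyshev's inequality gives
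$\PP_I\bar y_s^2\ge S^2/2$ with probability $1-O(m/n)$. Since
$\|y-\bar y\|_I=O_p(n^{-2})$, the claim follows.

\emph{Step 2: the noise in the estimating equation.} Let
$\xi_0=\PP_I(\bar Y\bar Z-\bar y\bar W)$. For $t=s+N$, the $i$th block of its
summand is
\[
\bar a_{is}(\bar g_{is}-\bar g_{it})
\Big\{\eta_{it}\sum_j\omega_j\bar a_{js}\eta_{jt}-\eta_{is}\sum_j\omega_j\bar a_{js}\eta_{js}\Big\}.
\]
Put $\mathcal H_s=\sigma(\eta_1,\dots,\eta_s,\eta_{N+1},\dots,\eta_{N+s})$. The
barred variables in the display are $\mathcal H_{s-1}$-measurable. The vectors
$\eta_s$ and $\eta_t$ have the same law and are independent of
$\mathcal H_{s-1}$. The summands are therefore martingale differences, and
\eqref{moments} gives $E\|\xi_0\|^2\le C\bar S^2/n$. For
$\xi=\PP_I(\bar Y\wt Z-y\wt W)$, Lemma \ref{lem3} now yields
\begin{equation}\label{noise}
\begin{split}
\|\xi\|&\le\|\xi_0\|+\|\bar Y\|_I\|\wt Z-\bar Z\|_I+\|y\|_I\|\wt W-\bar W\|_I
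+\|y-\bar y\|_I\|\bar W\|_I\\
&=O_p(\bar S/\sqrt n).
\end{split}
\end{equation}

\emph{Step 3: the error in the sample.} We have
$\wt Y+\ip{\wt Z}{\wh v}=\bar Y+\ip{\wt Z}e+R^*$, where
$R^*=R-\ip{\wt Z-\bar Z}\Delta$ satisfies $\|R^*\|_I=O_p(1/n)$. Taking the
inner product of \eqref{foc} with $e$ gives
\[
\|\ip{\wt Z}e\|_I^2+\lambda\|e\|^2=-\PP_IR^*\ip{\wt Z}e-\ip{\xi-\lambda\Delta}e .
\]
By the Cauchy--Schwarz inequality, \eqref{lambda} and \eqref{noise},
\[
\big(\|\ip{\wt Z}e\|_I^2+\lambda\|e\|^2\big)^{1/2}
\le\|R^*\|_I+\lambda^{-1/2}\|\xi\|+\lambda^{1/2}\|\Delta\|=O_p\big(\sqrt{\bar S/n}\big).
\]
Using \eqref{lambda} and Lemma \ref{lem3} once more,
\begin{equation}\label{insample}
\|e\|=O_p(n^{-1/2}),\qquad\PP_I|\ip{\bar Z}e|=O_p\big(\sqrt{\bar S/n}\big).
\end{equation}

\emph{Step 4: the error out of the sample.} For nonrandom $v$, let
$\Psi(v)=E|\ip{\bar Z}v|$, and put
$U=\sup_{\|v\|\le1}\{\Psi(v)-\PP_I|\ip{\bar Z}v|\}$. Divide $I$ according to
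the residue of $s$ modulo $m+1$. Within a class of size $n_j$, the
$\bar Z_{st}$ are $i.i.d.$ Symmetrization and the contraction inequality
(Ledoux and Talagrand, 1991, Theorem 4.12) bound the expected supremum for that
class by $C(E\|\bar Z\|^2/n_j)^{1/2}$. Averaging over the classes gives
$EU\le C\sqrt{m/n}$. By homogeneity and \eqref{insample},
\begin{equation}\label{outsample}
\Psi(e)\le\PP_I|\ip{\bar Z}e|+U\|e\|=O_p(r_n).
\end{equation}

\emph{Step 5: the final scenarios.} Define vectors in $\mathbb R^d$ by
\[
A_i^\circ=\omega_ia_{i,n+1},\qquad A_i=\omega_i\bar a_{i,n+1},\qquad
B_{it}=A_i(\bar g_{i,n+1}-\bar g_{it})'e_i .
\]
Then $Q$ is the quantile function of $F_{A^\circ}$, and
$|A^\circ-A|_\eta=O_p(n^{-2})$. Moreover,
\begin{equation}\label{scen}
\wh Y_t=(A+B_t)'\eta_t+R_t',\qquad
R'=R+\ip{\wt Z-\bar Z}{\wh v},\qquad\PP_T|R'|=O_p(1/n).
\end{equation}
The vector $e$ is $\F_{2N}$-measurable, while each $\bar Z_{n+1,t}$ on $T$ is
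independent of $\F_{2N}$. Hence $\PP_T|B_t'\eta_t|$ and $\PP_T|B_t|_\eta$ both
have conditional mean $\Psi(e)$ given $\F_{2N}$. By \eqref{outsample},
\begin{equation}\label{Bsmall}
\PP_T|B_t'\eta_t|+\PP_T|B_t|_\eta=O_p(r_n).
\end{equation}
The $L_1$ distance between quantile functions is the Wasserstein distance
$W_1$, which also equals the $L_1$ distance between distribution functions.
Given $A$, the variables $A'\eta_t$ on $T$ are $i.i.d.$ The expected $W_1$
distance from their empirical law to $F_A$ is at most
\[
|T|^{-1/2}E\int\{F_A(y)(1-F_A(y))\}^{1/2}dy\le Cn^{-1/2}\|\bar Y\|_4\le C\bar S/\sqrt n\le Cr_n .
\]
Together with \eqref{scen}, \eqref{Bsmall} and
$W_1(F_A,F_{A^\circ})\le|A^\circ-A|_\eta$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Keep the notation of Step 5. Let $q_a$ be the $\tau$th quantile of $F_a$, and
let $\nu=|A|_\eta=O_p(\bar S)$. By Markov's inequality, the $\tau$th quantile
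of any law is bounded in absolute value by its first absolute moment divided by
$\min(\tau,1-\tau)$. We have $|q_{a+b}-q_a|\le C|b|_\eta$ for all $a$ and $b$.
Indeed, this follows from Assumption \ref{A3} if
$|b|_\eta\le|a|_\eta/(2K^3)$, and from the Markov bound otherwise. It thus
suffices to show that $\wh Q(\tau)-q_A=O_p(r_n)$.

Let $\delta=Dr_n$ with $D\ge1$. On the event $\{\nu\le K\delta\}$, the Markov
bound and Theorem \ref{thm1} give $|\wh Q(\tau)|+|q_A|\le C\delta+O_p(r_n)$.

Now consider the event $\{\nu>K\delta\}$, and let $y=q_A+\delta$. By Assumption
\ref{A3}(ii), $F_A(y)\ge\tau+\delta/(K\nu)$. Condition on $\F_{2N}$ and on
$\eta_{n-m+1},\dots,\eta_n$. Then $A$ and $y$ are fixed, the intermediate
innovations are $i.i.d.$, and $B_t$ is predictable. The variables
$1\{(A+B_t)'\eta_t\le y\}-F_{A+B_t}(y)$ are therefore bounded martingale
differences. Let $\wh F$ be the empirical distribution function of the
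$\wh Y_t$. By \eqref{scen} and Assumption \ref{A3}(i),
\[
\wh F(y+\delta)\ge\tau+\frac\delta{K\nu}-\frac{K\,\PP_T|B_t|_\eta}\nu
-O_p(n^{-1/2})-\frac{\PP_T|R'|}\delta .
\]
After multiplication by $\nu/\delta$, the last three terms are
$O_p(r_n/\delta)$, $O_p\{\bar S/(\delta\sqrt n)\}$ and
$O_p\{\bar S/(n\delta^2)\}$. Each is $O_p(1)/D$, because
$\bar S/n\le r_n^2$. So $\wh F(q_A+2\delta)>\tau$, except on an event whose
probability is arbitrarily small for large $D$. In the same way,
$\wh F(q_A-2\delta)<\tau$. Hence $|\wh Q(\tau)-q_A|\le2\delta$ outside these
events.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Conditioning on $\F_{t-1}$ gives
$S^2\ge\frac12\sum_i\omega_i^2Ea_{it}^2\ge1/(4d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We treat both parts together. The constants $\epsilon>0$, $B$ and $k_0$ are
chosen in Step 5, and $C$ does not depend on them. Let $k\equiv1\pmod4$ with
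$k_0\le k\le n$.

\emph{Step 1: the models.} Put $\nu_i=-1$ for $i\le(k-1)/2$ and $\nu_i=1$ for
the other $i\le k$. With $\one=(1,\dots,1)'$, let
\[
\eta_t\sim N(0,\Sigma),\qquad\Sigma=\tfrac12\nu\nu'+\tfrac12\Sigma_0,\qquad
\Sigma_0=(1+1/k)I_k-\one\one'/k .
\]
The eigenvalues of $\Sigma_0$ are $1/k$, in the direction $\one$, and $1+1/k$.
Write $|b|_\Sigma^2=b'\Sigma b$. Then $\Sigma_{ii}=1$ and
\begin{equation}\label{Sigma}
|\one|_\Sigma=1,\quad(\Sigma\one)_i=\tfrac12(\nu_i+1/k),\quad
(\Sigma^{-1})_{ii}\le4,\quad|b|_\Sigma^2\le(\nu'b)^2+|b|^2 .
\end{equation}
Asset $i$ has parameter $\theta^*$, except that its intercept is multiplied by
$1+\gamma_i$. Under the prior, the $\gamma_i$ are $i.i.d.$ with density
$\varpi(x)\propto\cos^2\{\pi\sqrt nx/(2\epsilon)\}$ on
$|x|\le\epsilon/\sqrt n$. Its Fisher information is $\pi^2n/\epsilon^2$. Unless
stated otherwise, expectations include the prior. With $c_j=c_j(\theta^*)$, the
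positions are
\[
\omega_i=1/k,\qquad u_{it}=\Big(c_0+\sum_{j=1}^nc_jx_{i,t-j}^2\Big)^{-1/2}.
\]
This is the model for part (i). In that case set $\mu_{it}=1$, $\varsigma=1$
and $B^{-1}=0$.

For part (ii), let $B$ be an odd integer. Replace asset $i$ by the $Bk$ assets
$\varepsilon_{ijt}x_{it}$, $j\le Bk$, each with multiplier $u_{it}$ and share
$1/(Bk^2)$. The $\varepsilon_{ijt}$ are $i.i.d.$ signs with mean $1/2$,
independent of everything else. The new assets have the same GARCH parameters
and $N(0,1)$ margins, and their innovation covariance matrix is at least
$\frac34I$. The signs carry no information on $\gamma$ and act only as external
randomization of the estimator. Set
$\mu_{it}=2(Bk)^{-1}\sum_j\varepsilon_{ijt}$ and $\varsigma=2$. Then
$0<|\mu_{it}|\le2$, $E\mu_{it}=1$ and $\|\mu_{it}-1\|_4\le C(Bk)^{-1/2}$. In
both parts,
\[
y_t=(\varsigma k)^{-1}(\one+b_t)'\eta_t,\qquad b_{it}=a_{it}\mu_{it}-1 .
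\]

\emph{Step 2: the portfolio is hedged.} Let $h_{it}^0$ be the conditional
variance obtained from the same innovations when $\gamma_i=0$. By scaling,
$h_{it}=(1+\gamma_i)h_{it}^0=h_{it}(\theta^*)+\gamma_ic_0$. Since
$Ex_{it}^8\le C$, the variable $a_{it}$ is within $Ce^{-cn}$ in $L_4$ of
\[
a_{it}^\circ=\Big\{1+\frac{\gamma_ic_0}{h_{it}(\theta^*)}\Big\}^{1/2}
=\Big\{1-\frac{\gamma_i}{1+\gamma_i}\frac{c_0}{h_{it}^0}\Big\}^{-1/2}.
\]
Given the Gaussian innovations, the variables $a_{it}^\circ\mu_{it}-1$ are
independent over $i$. Their conditional $L_4$ norms are at most
$C\{\epsilon n^{-1/2}+(Bk)^{-1/2}\}$. Their conditional means are
$O(\epsilon^2/n)$, because the prior is symmetric. The Marcinkiewicz--Zygmund
inequality, \eqref{Sigma} and $k\le n$ give
\begin{equation}\label{hedge}
\big\|\,|b_t|_\Sigma\big\|_4\le C\epsilon_1,\qquad
\epsilon_1=\epsilon+B^{-1/2}+k_0^{-1/2}.
\end{equation}
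Call $\gamma$ admissible if $E(|b_t|_\Sigma^4\,|\,\gamma)\le10^{-4}$. The other
values have prior probability at most $C\epsilon_1^4$. For admissible $\gamma$,
the variable $\varsigma ky_t$ is within $0.14$ in $L_4$ of
$\one'\eta_t\sim N(0,1)$. So $1/2\le\varsigma kS\le2$, and Assumption
\ref{A2}(iii) holds. Parts (i) and (ii) of that assumption follow from
$u_{it}^2\le1/c_0$, the eighth moment of $x_{it}$, and Lemma \ref{lem1}(i).
Also $a_{it}^2\ge a_{it}^{\circ2}\ge1/2$.

\emph{Step 3: reduction to a smooth functional.} Give the statistician the
larger data set $\mathcal X=\{(\eta_t)_{t\le-n},(x_t)_{-n<t\le n}\}$, which
determines all observed positions. The law of its first part is free of
$\gamma$. For $t>-n$, the variance $h_{it}$ equals $1+\gamma_i$ times a
positive function of $\mathcal X$, plus a nonnegative function of
$\mathcal X$. With $\partial_i=\partial/\partial\gamma_i$ at fixed
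$\mathcal X$, this gives $0\le\partial_i\log h_{it}\le2$. The joint density of
$(\gamma,\mathcal X)$ has logarithmic derivative
\[
\Lambda_i=\frac{\varpi'(\gamma_i)}{\varpi(\gamma_i)}
+\frac12\sum_{t=1-n}^n(\partial_i\log h_{it})\{\eta_{it}(\Sigma^{-1}\eta_t)_i-1\}.
\]
The terms in braces have mean zero and variance $1+(\Sigma^{-1})_{ii}\le5$. Let
$\Lambda_i^-$ be $\Lambda_i$ without the term $t=n$. Then
$\|\Lambda_i^-\|_2\le C\sqrt n/\epsilon$ and $\|\Lambda_i-\Lambda_i^-\|_2\le C$.

Let $z_i=c_0u_{i,n+1}^2\in(0,1]$, which is a function of $\mathcal X$. Define
\[
\hat a_i=(1+\gamma_iz_i)^{1/2},\qquad\hat b_i=\hat a_i\mu_{i,n+1}-1,\qquad
\psi(\gamma,\mathcal X)=E_\mu|\one+\hat b|_\Sigma,
\]
where $E_\mu$ integrates over $\mu_{n+1}$ only. We have
$\|\hat a_i-a_{i,n+1}\|_4\le Ce^{-cn}$. So $\hat b$ also satisfies
\eqref{hedge}, and, up to errors $O(ke^{-cn})$ in $L_1$,
\begin{equation}\label{functional}
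\varsigma k\int_0^1|Q(\tau)|d\tau=\sqrt{2/\pi}\,\psi,\qquad
\text{and in part (i)}\quad kQ(\tau)=\Phi^{-1}(\tau)\psi,
\end{equation}
with $\Phi$ the standard normal distribution function. Differentiation gives
\[
\partial_i\psi=\frac{z_i}{2\hat a_i}E_\mu\bigg[\mu_{i,n+1}
\frac{\{\Sigma(\one+\hat b)\}_i}{|\one+\hat b|_\Sigma}\bigg].
\]
The fraction in the brackets is at most $1$ in absolute value, and it is within
$2|\hat b|_\Sigma$ of $(\Sigma\one)_i$. Hence
\begin{equation}\label{deriv}
|\partial_i\psi|\le2,\qquad E|\partial_i\psi-\nu_iz_i/4|\le C\epsilon_1 .
\end{equation}

\emph{Step 4: a direction that moves $\psi$ much and the likelihood little.}
For $j\le(k-1)/2$, consider the pair $(i,i')=(2j-1,2j)$, for which
$\nu_i=\nu_{i'}$. Put
\[
\zeta_j=\sgn(|\eta_{i'n}|-|\eta_{in}|),\qquad
\hat\zeta_j=\sgn(|u_{i'n}x_{i'n}|-|u_{in}x_{in}|).
\]
Let $w_i=\nu_i\hat\zeta_j$, $w_{i'}=-\nu_i\hat\zeta_j$ and $w_k=0$. The vector
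$w$ is a function of $\mathcal X$. Define
\[
D=\sum_iw_i\Lambda_i,\qquad V=\sum_iw_i\partial_i\psi .
\]
Exchanging the members of any pair preserves $\Sigma$. So the $\zeta_j$ are
$i.i.d.$ symmetric signs, independent of $(\gamma,\F_{n-1})$. The correlation
within a pair lies in $[0,1/2]$, so $\log|\eta_{in}/\eta_{i'n}|$ has a
uniformly bounded density. Therefore
\[
P(\hat\zeta_j\ne\zeta_j\,|\,\gamma,\F_{n-1})\le C(|\log a_{in}|+|\log a_{i'n}|),
\]
and the right side has $L_2$ norm at most $Cn^{-1/2}$. Replacing $\Lambda_i$ by
$\Lambda_i^-$, and then $\hat\zeta_j$ by $\zeta_j$, changes $D$ by at most
$Ck/\epsilon$ in $L_1$. The terms of the resulting sum over pairs are
orthogonal. Since $k\le n$,
\begin{equation}\label{Dbound}
E|D|\le C\sqrt{nk}/\epsilon .
\end{equation}

Next, $z_i$ is within $Cn^{-1/2}$ in $L_1$ of
$z_i^0=c_0/h_{i,n+1}^0=\varphi_i(\eta_{in}^2)$. Here $\varphi_i$ is a strictly
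decreasing, $\F_{n-1}$-measurable function whose law does not depend on $i$,
$k$ or $n$. By exchangeability within the pair,
\[
E\zeta_jz_i^0=\tfrac12E|\varphi_i(\eta_{in}^2)-\varphi_i(\eta_{i'n}^2)|\ge\kappa,
\]
where $\kappa>0$ is the minimum of this expression over correlations in
$[0,1/2]$. In the same way, $E\zeta_jz_{i'}^0\le-\kappa$. With \eqref{deriv},
\begin{equation}\label{Vbound}
|V|\le2k,\qquad EV\ge\kappa(k-1)/4-Ck\epsilon_1 .
\end{equation}

\emph{Step 5: integration by parts.} Choose $\epsilon$, $B$ and $k_0$ so that
$EV\ge\kappa k/8$ and the inadmissible $\gamma$ have prior probability at most
$\kappa/128$. Let $\check\psi$ be any function of $\mathcal X$ and of external
randomization, and let $r>0$. The prior density vanishes on the boundary of its
support. Integrating by parts in $\gamma$ at fixed $\mathcal X$ gives
\[
E\big(V1\{|\psi-\check\psi|<r\}\big)=-E\big([\psi-\check\psi]_r\,D\big)\le rE|D| .
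\]
Take $r=c\epsilon\sqrt{k/n}$ with $c$ small. By \eqref{Dbound}, the right side
is at most $\kappa k/16$. Hence $E(V1\{|\psi-\check\psi|\ge r\})\ge\kappa k/16$,
and \eqref{Vbound} gives $P(|\psi-\check\psi|\ge r)\ge\kappa/32$.

Define $\check\psi$ by substituting $\check Q$ into either relation in
\eqref{functional}. After enlarging $k_0$, the approximation error there
changes $\psi$ by more than $r/2$ with probability at most $\kappa/128$. So
there is an admissible $\gamma$ under which, with probability at least
$\kappa/64$, the corresponding error of $\check Q$ is at least $cr/k$. Since
$S\le2/k$, the relative error is then at least $c\sqrt{k/n}$, for a new
constant $c$. For part (i), take the largest permitted $k\le L_1/2$. For part
(ii), take the largest permitted $k$ with $Bk^2\le d_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
For (i), repeat Step 5 of the proof of Theorem \ref{thm1} with $\wh v=0$. Then
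$e=\Delta$ and $\Psi(e)\le C\|\Delta\|=O_p(n^{-1/2})$.

For (ii), let $\eta_{1t}=\eta_{2t}=\eta_t\sim N(0,1)$. For $\theta$ near
$\theta^*$, let $h_t^\theta$ and $g_t^\theta$ be the variance and the vector in
\eqref{archinf} for the GARCH process with true parameter $\theta$ driven by
$\{\eta_t\}$. Let $\mathcal V_\theta\subset L_2$ be the span of the coordinates
of $g_t^\theta$. It has dimension $p+q+1$. It contains $1/h_t^\theta$, from the
derivative in $\alpha_0$. It also contains the constants, because
$\sum_{j=0}^q\alpha_j\partial\log h_t/\partial\alpha_j=1$.

These spaces are not all equal. To see this, take $p+q+2$ parameters with
distinct values of $\alpha_1$, and write
$h_t^\theta=\alpha_1h_{t-1}^\theta(\eta_{t-1}^2+G_\theta)$, where $G_\theta$ is
$\F_{t-2}$-measurable. After a long run of innovations near zero, $G_\theta$ is
close to $1/\alpha_1$. So with positive probability the $G_\theta$ are
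distinct. On that event the $1/h_t^\theta$ are rational functions of
$\eta_{t-1}^2$ with distinct poles. They are therefore linearly independent,
and cannot lie in one space of dimension $p+q+1$. Fix $\theta_{01}$ and
$\theta_{02}$ with different spaces, and let $\Pi_1$ and $\Pi_2$ be the
orthogonal projections onto them.

Let $S=1/L_n$, $\omega_1=(1+S)/2$, $\omega_2=(1-S)/2$ and
$u_{it}=a_ih_{it}^{-1/2}$, with $a_1=1$ and $a_2=-1$. Then $y_t=S\eta_t$, and
Assumption \ref{A2} holds. Let $\chi_t\in[0,1]$, with $\PP_T\chi_t=\tau$,
select the lowest fraction $\tau$ of the $\eta_t$ on $T$. Put
$m_\tau=\int_0^\tau\Phi^{-1}(u)du<0$. Then
$\int_0^\tau\wt Q(u)du\le\PP_T\chi_t\wt Y_{n+1,t}$ and
$\PP_T\chi_t\eta_t=m_\tau+O_p(n^{-1/2})$. By the ergodic theorem and the
consistency of the sample quantile, $\PP_T\chi_t\eta_tg_{it}\to m_\tau Eg_{it}$
in probability. Lemma \ref{lem3} and $S\to0$ give
\[
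\tau\sqrt n\{\wt{\mathrm{ES}}(\tau)-\mathrm{ES}(\tau)\}
\ge\tfrac12|m_\tau|\,\Xi_n+o_p(1),\qquad
\Xi_n=\sum_{i=1}^2a_i(\bar g_{i,n+1}-Eg_{it})'\sqrt n\Delta_i .
\]
Let $\mathcal J_i=Eg_{it}g_{it}'$. By Francq and Zako\"{\i}an (2004),
$\Delta_i$ is the average of $\frac12(\eta_t^2-1)\mathcal J_i^{-1}g_{it}$ over
the estimation dates, plus $o_p(n^{-1/2})$. The $\bar g_{i,n+1}$ are
independent of $\Delta$. By the martingale central limit theorem, $\Xi_n$
converges in distribution to a mixture $\Xi$ of centered normal laws. Up to a
positive factor, $E\Xi^2$ equals
\[
E\Big\{\sum_{i=1}^2a_i(g_{it}-Eg_{it})'\mathcal J_i^{-1}g_{it}^\circ\Big\}^2,
\]
where $(g_{1t}^\circ,g_{2t}^\circ)$ is an independent copy of
$(g_{1t},g_{2t})$. The kernel of $\Pi_i$ is
$g_{it}'\mathcal J_i^{-1}g_{it}^\circ$, and
$(Eg_{it})'\mathcal J_i^{-1}g_{it}^\circ=\Pi_i1=1$. The last display is thus
the squared Hilbert--Schmidt norm of $\Pi_1-\Pi_2$, which is positive. Since
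$\Xi$ is symmetric, $P(\Xi>c)>0$ for some $c>0$. Dividing by $S$ proves (ii).
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Barone-Adesi, G., Giannopoulos, K. and Vosper, L. (1999). VaR without
correlations for portfolios of derivative securities. \emph{Journal of Futures
Markets} 19, 583--602.
\item Berkes, I., Horv\'ath, L. and Kokoszka, P. (2003). GARCH processes:
structure and estimation. \emph{Bernoulli} 9, 201--227.
\item Bollerslev, T. (1986). Generalized autoregressive conditional
heteroskedasticity. \emph{Journal of Econometrics} 31, 307--327.
\item Bollerslev, T. (1990). Modelling the coherence in short-run nominal
exchange rates: a multivariate generalized ARCH model. \emph{Review of
Economics and Statistics} 72, 498--505.
\item Bougerol, P. and Picard, N. (1992). Stationarity of GARCH processes and
of some nonnegative time series. \emph{Journal of Econometrics} 52, 115--127.
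\item Caporin, M., Girolimetto, D. and Lopetuso, E. (2026). Multivariate GARCH
and portfolio variance prediction: a forecast reconciliation perspective.
arXiv:2603.17463.
\item Choueifaty, Y. and Coignard, Y. (2008). Toward maximum diversification.
\emph{Journal of Portfolio Management} 35, 40--51.
\item Engle, R. F. and Manganelli, S. (2004). CAViaR: conditional
autoregressive value at risk by regression quantiles. \emph{Journal of Business
and Economic Statistics} 22, 367--381.
\item Fan, J., Liao, Y. and Shi, X. (2015). Risks of large portfolios.
\emph{Journal of Econometrics} 186, 367--387.
\item Fan, J., Zhang, J. and Yu, K. (2012). Vast portfolio selection with
gross-exposure constraints. \emph{Journal of the American Statistical
Association} 107, 592--606.
\item Francq, C. and Zako\"{\i}an, J.-M. (2004). Maximum likelihood estimation
of pure GARCH and ARMA-GARCH processes. \emph{Bernoulli} 10, 605--637.
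\item Francq, C. and Zako\"{\i}an, J.-M. (2016). Estimating multivariate
volatility models equation by equation. \emph{Journal of the Royal Statistical
Society, Series B} 78, 613--635.
\item Francq, C. and Zako\"{\i}an, J.-M. (2018). Estimation risk for the VaR of
portfolios driven by semi-parametric multivariate models. \emph{Journal of
Econometrics} 205, 381--401.
\item Francq, C. and Zako\"{\i}an, J.-M. (2020). Virtual Historical Simulation
for estimating the conditional VaR of large portfolios. \emph{Journal of
Econometrics} 217, 356--380.
\item Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees
inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.
\item Gurrola-Perez, P. and Murphy, D. (2015). Filtered historical simulation
Value-at-Risk models and their competitors. Bank of England Working Paper 525.
\item Hull, J. and White, A. (1998). Incorporating volatility updating into the
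historical simulation method for value-at-risk. \emph{Journal of Risk} 1,
5--19.
\item Jung, K., Kim, D. and Yu, S. (2022). Next generation models for portfolio
risk management: an approach using financial big data. arXiv:2102.12783.
\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}.
Springer.
\item Xiao, Z. and Koenker, R. (2009). Conditional quantile estimation for
generalized autoregressive conditional heteroscedasticity models.
\emph{Journal of the American Statistical Association} 104, 1696--1712.
\item Zheng, Y., Zhu, Q., Li, G. and Xiao, Z. (2018). Hybrid quantile
regression estimation for time series models with conditional
heteroscedasticity. \emph{Journal of the Royal Statistical Society, Series B}
80, 975--993. Cited here in the version arXiv:1610.07453.
\end{list}

\end{document}
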